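\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\smt}{S(\cM,\tau)}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pietsch correspondence via Riemann sums]{An elementary proof of the Pietsch correspondence for symmetric functionals on Calkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levitina and Usachev that symmetric functionals on a Calkin space of $\tau$-measurable operators correspond bijectively to $\frac12S_+$-invariant functionals on the associated shift-monotone sequence space. Kwapie\'n's coboundary theorem, on which their proof rests, is replaced by the error bound for Riemann sums of a monotone function. The argument covers atomless algebras and atomic algebras with atoms of equal trace at the same time, and it does not require the operators to be $\tau$-compact. We also prove the correspondence of spaces, of $\Delta$-norms and of completeness, without uniform submajorisation.
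\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\mu(X)$ denote the singular value function of a $\tau$-measurable operator $X$. A Calkin space is a linear space $E(\cM,\tau)$ of such operators which, together with $X$, contains every $Y$ with $\mu(Y)\le\mu(X)$. A linear functional on it is symmetric if its value at a positive operator $X$ depends only on $\mu(X)$. For $\cM=B(H)$ these notions describe two-sided ideals and their traces (see \cite{LSZ}).

A.~Pietsch \cite{P1,P3} described ideals of compact operators by shift-monotone sequence spaces, and their traces by functionals invariant under $\frac12S_+$, where $S_+$ is the right shift. G.~Levitina and A.~Usachev \cite{LU} carried this over to algebras which are atomless, or atomic with atoms of equal trace. They matched Calkin spaces $E(\cM,\tau)$ with shift-monotone spaces $E(J)$, where $J$ is $\Z$, $\Z_-$ or $\Z_+$ according to the algebra, and showed that $\Delta$-norms and completeness pass from one to the other. Their main result concerns spaces of $\tau$-compact operators. It states that
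\begin{equation}\label{eq_main}
\phi(X)=\theta\big(\{2^{-k}\tau(X_k)\}_{k\in J}\big),
\end{equation}
where $X=\sum_kX_k$ is a dyadic representation of $X$, defines a bijection from the $\frac12S_+$-invariant functionals $\theta$ on $E(J)$ onto the symmetric functionals $\phi$ on $E(\cM,\tau)$. For later applications of these correspondences see \cite{LU2,PT}.

The aim of this paper is an elementary proof of these results. The hard step is surjectivity. One must show that a symmetric functional, which need not be continuous or positive, takes the same value at $\mu(X)$ and at the step function of its averages over dyadic intervals. In \cite{LU}, as in the earlier works \cite{FigK} and \cite[Section 9]{SZ}, this is derived from a theorem of S.~Kwapie\'n \cite{Kw}: every bounded function of mean zero on $[0,1]$ equals $g\circ T-g$ with $g$ bounded and $T$ measure preserving. The original proof of that theorem had a gap for discontinuous functions, and closing it took a separate paper \cite{BBS}.

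We use instead the monotonicity of $\mu(X)$. On $[0,1)$ put
$$Pg(t)=\tfrac12\big(g(\tfrac t2)+g(\tfrac{t+1}2)\big).$$
A symmetric functional does not distinguish $g$ from $Pg$. If $f$ is bounded and monotone, then $P^kf$ is a Riemann sum with $2^k$ terms, so it differs from $\int f$ by $O(2^{-k})$. Hence $g=\sum_{k\ge0}(P^kf-\int f)$ is bounded, and $f-\int f=g-Pg$. It only remains to do this on all dyadic intervals at once (Lemma \ref{lem_av}).

The other steps become shorter too. We construct $\phi$ from approximations of $X$ whose supports are controlled only up to a constant. These can be added, which gives linearity, and they include the spectral truncations of $X$, which gives symmetry. No diagonalisation adapted to $X$ is needed, and the hypothesis of $\tau$-compactness disappears. For completeness, a pointwise inequality for singular values replaces the uniform submajorisation of \cite{KS} used in \cite{LU}. Apart from the textbook facts recalled in Section \ref{sec_prel}, everything is proved below. Two formulations in \cite{LU} need a small adjustment; see Remarks \ref{rem_end} and \ref{rem_norm}.

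Several ingredients are borrowed. The telescoping identity in Theorem \ref{thm_theta} is Pietsch's \cite{P3}, and is also used in \cite{LU}. The outline of the completeness proof follows \cite{LPSZ,LU}. The operator $P$ is the transfer operator of the doubling map. Its contraction of functions of bounded variation and the series defining $g$ are classical in ergodic theory (see \cite{LY,Go}). Our contribution is to use them in place of Kwapie\'n's theorem, which to our knowledge has not been done before.

Section \ref{sec_prel} fixes notation and contains a doubling lemma used throughout. Section \ref{sec_spaces} treats spaces, Section \ref{sec_funct} proves the main result (Corollary \ref{cor_main}), and Section \ref{sec_norms} treats $\Delta$-norms and completeness.

\section{Preliminaries}\label{sec_prel}

\subsection{Measurable operators and singular values}
The facts in this subsection can be found in \cite{Ne,FK}. Let $\smt$ be the $*$-algebra of $\tau$-measurable operators, $\|\cdot\|_\infty$ the operator norm, and $s(X)$ the support projection of $X$. We have $\tau(s(X+Y))\le\tau(s(X))+\tau(s(Y))$. If $X$ is bounded and $\tau(s(X))<\infty$, then $|\tau(X)|\le\|X\|_\infty\tau(s(X))$. For $\lambda,t\ge0$ put
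$$d_X(\lambda)=\tau\big(\chi_{(\lambda,\infty)}(|X|)\big),\qquad \mu(t,X)=\inf\{\lambda\ge0:d_X(\lambda)\le t\}.$$
Both functions are decreasing and right-continuous, $\mu(0,X)=\|X\|_\infty$, and
\begin{equation}\label{eq_inv}
\mu(t,X)>\lambda\iff d_X(\lambda)>t.
\end{equation}
In particular, $\mu(Y)\le\mu(X)$ if and only if $d_Y\le d_X$. The operator $X$ is $\tau$-compact if $\mu(t,X)\to0$ as $t\to\infty$.

A sequence $X_k$ converges to $X$ in measure if $\mu(t,X-X_k)\to0$ for all $t>0$, and $\smt$ is complete for this topology. We have $\mu(t+u,X+Y)\le\mu(t,X)+\mu(u,Y)$. If $Y=\sum_{k\ge1}Y_k$ converges in measure, iteration gives
$$\mu(t+u,Y)\le\sum_{k\le m}\mu(2^{-k}t,Y_k)+\mu\Big(u,\sum_{k>m}Y_k\Big).$$
Letting $m\to\infty$ and then $u\downarrow0$, we obtain the familiar inequality
\begin{equation}\label{eq_weyl}
\mu(t,Y)\le\sum_{k\ge1}\mu(2^{-k}t,Y_k),\qquad t\ge0.
\end{equation}

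\subsection{The diagonal algebra}
We consider three cases, each with its own index set $J$:
\begin{enumerate}
\item[(a)] $\cM$ is atomless, $\tau(\one)=\infty$, and $J=\Z$;
\item[(b)] $\cM$ is atomless, $\tau(\one)=1$, and $J=\Z_-=\{n\in\Z:n<0\}$;
\item[(c)] $\cM$ is atomic with atoms of trace $1$, $\tau(\one)=\infty$, and $J=\Z_+=\{n\in\Z:n\ge0\}$.
\end{enumerate}
Let $\cS$ be the algebra of measurable functions on $[0,\tau(\one))$ which are bounded outside a set of finite measure, with Lebesgue integral as trace. In case (c) we keep only the functions constant on each interval $[j,j+1)$, $j\in\Z_+$.

There is a $*$-homomorphism $\cS\to\smt$ preserving traces and distribution functions (see \cite[Theorem 2.3.11]{LSZ}). In case (c) it sends the functions $\chi_{[j,j+1)}$ to orthogonal atoms. In the other cases it is $f\mapsto\int f(t)\,dp_t$, for an increasing family of projections with $\tau(p_t)=t$. We fix any such map and \emph{regard $\cS$ as a subalgebra of $\smt$}. For every $X\in\smt$ we have $\mu(X)\in\cS$ and $d_{\mu(X)}=d_X$.

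\subsection{Calkin spaces, functionals and $\Delta$-norms}
A linear subspace $E=E(\cM,\tau)$ of $\smt$ is a \emph{Calkin space} if $X\in E$ and $\mu(Y)\le\mu(X)$ imply $Y\in E$. Such a space is spanned by its positive elements. A linear functional $\phi$ on $E$ is \emph{symmetric} if $\phi(X)=\phi(Y)$ whenever $0\le X,Y\in E$ and $\mu(X)=\mu(Y)$.

A \emph{$\Delta$-norm} with constant $C\ge1$ on a vector space is a nonnegative function, vanishing exactly at $0$, such that
$$\|\alpha x\|\le\|x\|\ \ (|\alpha|\le1),\qquad\lim_{\alpha\to0}\|\alpha x\|=0,\qquad\|x+y\|\le C(\|x\|+\|y\|).$$
A $\Delta$-norm on $E$ is \emph{symmetric} if $\mu(Y)\le\mu(X)$ implies $\|Y\|_E\le\|X\|_E$.

\begin{lem}\label{lem_double}
Let $E$ be a Calkin space, let $X\in E$, and let $Y\in\smt$ satisfy $d_Y\le2d_X$. Then $Y\in E$, and $\|Y\|_E\le2C\|X\|_E$ for every symmetric $\Delta$-norm with constant $C$. If $X,Y\ge0$ and $d_Y=2d_X$, then $\phi(Y)=2\phi(X)$ for every symmetric functional $\phi$.
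\end{lem}

\begin{proof}
Let $f$ be the restriction of $\mu(X)$ to $[0,\frac12\tau(\one))$. The algebra $\cS$ contains two disjointly supported copies $f_1,f_2$ of $f$. In case (b), take $f$ and its translate by $\frac12$. In the other cases, move the part of $f$ on each $[j,j+1)$ to $[2j,2j+1)$ and to $[2j+1,2j+2)$, respectively. Then
$$d_{f_1}=d_{f_2}=\min\{d_X,\tfrac12\tau(\one)\},\qquad d_{f_1+f_2}=\min\{2d_X,\tau(\one)\}.$$
So $\mu(f_i)\le\mu(X)$ and $\mu(Y)\le\mu(f_1+f_2)$, with equality in both when $d_Y=2d_X$. All three assertions follow.
\end{proof}

\section{The correspondence for Calkin spaces}\label{sec_spaces}

Let $S(J)$ be the space of complex sequences $x=\{x_n\}_{n\in J}$ whose ordering numbers $o_n(x)=\sup_{k\ge n}|x_k|$ are all finite. Write $o(x)=\{o_n(x)\}_{n\in J}$, and let $e_n$ be the unit vectors. The shift is $(S_+x)_n=x_{n-1}$, $n\in J$, where $x_{-1}=0$ in case (c).

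\begin{defn}[\cite{P1,LU}]
A linear subspace $E(J)\subset S(J)$ is \emph{shift-monotone} if it is invariant under $S_+$, and if $x\in E(J)$ and $o(y)\le o(x)$ imply $y\in E(J)$.
\end{defn}

Put $t_n=\sum_{k\in J,\,k<n}2^k$. Thus $t_n=2^n$ in cases (a) and (b), while $t_n=2^n-1$ in case (c), as in Pietsch's indexing. The intervals $I_n=[t_n,t_{n+1})$, $n\in J$, have length $2^n$ and partition $[0,\tau(\one))$, up to the point $0$. Define $D:S(J)\to\cS$ and $\Phi:\smt\to S(J)$ by
$$Dx=\sum_{n\in J}x_n\chi_{I_n},\qquad\Phi X=\{\mu(t_n,X)\}_{n\in J}.$$

\begin{lem}\label{lem_basic}
Let $X\in\smt$ and $x\in S(J)$.
\begin{enumerate}
\item[(i)] $\mu(X)\le D\Phi X$ and $d_{D\Phi X}\le2d_X$.
\item[(ii)] $|Dx|\le Do(x)$, $d_{Do(x)}\le2d_{Dx}$ and $\Phi Do(x)=o(x)$.
\item[(iii)] $d_{DS_+x}\le2d_{Dx}$, with equality unless $J=\Z_-$ and $x_{-1}\ne0$.
\item[(iv)] If $Y=\sum_{k\ge1}Y_k$ converges in measure, then $\Phi Y\le\sum_{k\ge1}o(S_+^k\Phi Y_k)$ coordinatewise.
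\end{enumerate}
\end{lem}

\begin{proof}
The first inequalities in (i) and (ii) are clear. For the second ones, note that $2^n\le d$ implies $I_n\subset[0,2d)$. If $(\Phi X)_n>\lambda$, then $t_n<d_X(\lambda)$ by \eqref{eq_inv}, and so $2^n\le d_X(\lambda)$; in case (c) we use that $d_X(\lambda)$ is an integer or $\infty$. If $o_n(x)>\lambda$, then $|x_k|>\lambda$ for some $k\ge n$, and so $2^n\le d_{Dx}(\lambda)$. Since $Do(x)$ is decreasing and right-continuous, it equals its own singular value function. This proves (i) and (ii).

Part (iii) follows from $d_{Dx}(\lambda)=\sum_{|x_n|>\lambda}2^n$.

By \eqref{eq_weyl}, part (iv) reduces to $\mu(2^{-k}t_n,X)\le o_n(S_+^k\Phi X)$. If $n-k\in J$, then $2^{-k}t_n\ge t_{n-k}$, so the left side is at most $(S_+^k\Phi X)_n$. Otherwise we are in case (c) with $n<k$, and the left side is at most $\|X\|_\infty=(S_+^k\Phi X)_k$.
\end{proof}

\begin{thm}\label{thm_spaces}
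The rules
$$E(J)=\{x\in S(J):Dx\in E\},\qquad E=\{X\in\smt:\Phi X\in E(J)\}$$
are mutually inverse bijections between Calkin spaces and shift-monotone spaces.
\end{thm}

\begin{proof}
By Lemmas \ref{lem_double} and \ref{lem_basic}, every Calkin space $E$ satisfies
\begin{equation}\label{eq_equiv}
X\in E\Leftrightarrow D\Phi X\in E,\qquad Dx\in E\Leftrightarrow Do(x)\in E,\qquad Dx\in E\Rightarrow DS_+x\in E.
\end{equation}
The last two properties show that the first rule gives a shift-monotone space. The first property shows that the second rule then returns $E$.

Conversely, let $E(J)$ be shift-monotone, and define $E$ by the second rule. Lemma \ref{lem_basic}(iv) gives
\begin{equation}\label{eq_sum}
\Phi(X+Y)\le o(S_+\Phi X)+o(S_+^2\Phi Y),
\end{equation}
so $E$ is a linear space, and hence a Calkin space. By \eqref{eq_equiv}, $Dx\in E$ if and only if $\Phi Do(x)=o(x)$ lies in $E(J)$, that is, if and only if $x\in E(J)$.
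\end{proof}

From now on $E$ and $E(J)$ are associated in this way.

\section{Construction of symmetric functionals}\label{sec_funct}

A linear functional $\theta$ on $E(J)$ is \emph{$\frac12S_+$-invariant} if $\theta(S_+x)=2\theta(x)$ for all $x\in E(J)$. In case (b) this is required only when $x_{-1}=0$, that is, when the shift loses no coordinate.

\begin{rem}\label{rem_end}
The last proviso is not made in \cite{LU}, but it is necessary. Indeed, in case (b) the trace $\tau$ on $L_1(\cM,\tau)$ corresponds to $\theta(x)=\sum_n2^nx_n$, and $\theta(e_{-1})\ne0$ although $S_+e_{-1}=0$. Dropping the proviso amounts to adding the condition $\theta(e_{-1})=0$. In Corollary \ref{cor_main} this selects the functionals $\phi$ with $\phi(\one)=0$.
\end{rem}

\begin{defn}
An \emph{approximation} of $X\in E$ is a sequence $A=\{A_n\}_{n\in J}$ in $\smt$ such that, for some $c\ge1$,
$$\tau(s(A_n))\le c\,t_n\quad(n\in J),\qquad r=\{\|X-A_n\|_\infty\}_{n\in J}\in E(J).$$
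In case (b) we also put $A_0=X$ and $r_0=0$. In case (c) the definition forces $A_0=0$. We set
$$a(A)=\{2^{-n}\tau(A_{n+1}-A_n)\}_{n\in J}.$$
\end{defn}

The operator $A_{n+1}-A_n$ has norm at most $2o_n(r)$, and its support has trace at most $3c\,2^n$. Hence $a(A)$ is well defined, $|a(A)|\le6c\,o(r)$, and $a(A)\in E(J)$.

Every $X\in E$ is approximated by its spectral truncations
\begin{equation}\label{eq_trunc}
A_n=XQ_n,\qquad Q_n=\chi_{(\mu(t_n,X),\infty)}(|X|).
\end{equation}
Indeed, $\tau(Q_n)\le t_n$ by \eqref{eq_inv}, and $r\le\Phi X$. In case (b) this formula also gives $A_0=X$, because $\mu(1,X)=0$.

\begin{thm}\label{thm_theta}
Let $\theta$ be a $\frac12S_+$-invariant functional on $E(J)$. The number $\phi_\theta(X)=\theta(a(A))$ does not depend on the approximation $A$ of $X\in E$. It defines a symmetric functional on $E$, and $\phi_\theta(Dx)=\theta(x)$ for all $x\in E(J)$.
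\end{thm}

\begin{proof}
A linear combination of approximations approximates the same combination of operators, and $a(A)$ is linear in $A$. So $\phi_\theta$ is well defined and linear as soon as $\theta(a(A))=0$ for every approximation $A$ of $0$. For such $A$ put $b_n=2^{-n}\tau(A_{n+1})$. Then $|b|\le2c\,o(r)$, so $b\in E(J)$. Since $A_0=0$ in cases (b) and (c), we have
$$a(A)=b-\tfrac12S_+b,$$
with $b_{-1}=0$ in case (b). Thus $\theta(a(A))=0$.

Let $X\ge0$ and use the approximation \eqref{eq_trunc}. Then $\tau(A_{n+1}-A_n)$ is the Stieltjes integral of $\lambda$ with respect to $-d_X(\lambda)$ over $(\mu(t_{n+1},X),\mu(t_n,X)]$. It depends only on $\mu(X)$, so $\phi_\theta$ is symmetric.

Finally, $A_n=\sum_{k<n}x_k\chi_{I_k}$ is an approximation of $Dx$ with $r=o(x)$ and $a(A)=x$.
\end{proof}

The opposite direction is immediate.

\begin{thm}\label{thm_phi}
If $\phi$ is a symmetric functional on $E$, then $\phi\circ D$ is a $\frac12S_+$-invariant functional on $E(J)$.
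\end{thm}

\begin{proof}
By linearity it suffices to consider $x\ge0$, with $x_{-1}=0$ in case (b). Lemma \ref{lem_basic}(iii) and Lemma \ref{lem_double} give $\phi(DS_+x)=2\phi(Dx)$.
\end{proof}

The next lemma is the step for which \cite{LU} uses Kwapie\'n's theorem.

\begin{lem}\label{lem_av}
Let $0\le X\in E$ and $x_n=2^{-n}\int_{I_n}\mu(t,X)\,dt$. Then $x\in E(J)$, and $\phi(X)=\phi(Dx)$ for every symmetric functional $\phi$ on $E$.
\end{lem}

\begin{proof}
Since $0\le x\le\Phi X$, we have $x\in E(J)$. Put $f=\mu(X)$, so that $\phi(X)=\phi(f)$. For $t\in I_n$ let
$$\alpha(t)=\frac{t_n+t}2,\qquad\beta(t)=\frac{t+t_{n+1}}2,$$
and define $Ph=\frac12(h\circ\alpha+h\circ\beta)$. Composition with $\alpha$ or $\beta$ preserves the class of functions constant on each $[j,j+1)$ in case (c). Also $PDx=Dx$. By induction,
$$P^kf(t)=2^{-k}\sum_{j=0}^{2^k-1}f\big(t_n+j2^{n-k}+2^{-k}(t-t_n)\big),\qquad t\in I_n.$$
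This is the mean of $2^k$ values of $f$, one from each of $2^k$ equal subintervals of $I_n$. As $f$ is decreasing, both $P^kf(t)$ and $x_n$ lie between the mean taken at the right endpoints and the mean taken at the left endpoints. These two means differ by $2^{-k}(f(t_n)-f(t_{n+1}))$. Therefore
$$|P^kf-Dx|\le2^{-k}D\Phi X.$$
So the series $g=\sum_{k\ge0}(P^kf-Dx)$ converges pointwise, and
$$|g|\le2D\Phi X,\qquad f-Dx=g-Pg.$$
In particular, $g\in E\cap\cS$. It remains to show that $\phi(Pg)=\phi(g)$.

Let $h$ be the positive or the negative part of $g$. Let $L$ be the union of the left halves of the intervals $I_n$, and $R$ the union of the right halves. Then $h\chi_L,h\chi_R\in E\cap\cS$. (In case (c) the halves of $I_n$ have integer endpoints for $n\ge1$, and $g=0$ on $I_0=[0,1)$ because $f$ is constant there.) The maps $\alpha$ and $\beta$ send $I_n$ onto its two halves with slope $\frac12$, so
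$$d_{h\circ\alpha}=2d_{h\chi_L},\qquad d_{h\circ\beta}=2d_{h\chi_R}.$$
By Lemma \ref{lem_double}, $Ph\in E$ and $\phi(Ph)=\phi(h\chi_L)+\phi(h\chi_R)=\phi(h)$.
\end{proof}

To state the main result in the form \eqref{eq_main}, we recall a notion from \cite{P3,LU}. A \emph{dyadic representation} of $X\in E$ is a series $X=\sum_{k\in J}X_k$, convergent in measure, such that
$$X_k\in\cM,\qquad\tau(s(X_k))\le2^k,\qquad\rho=\Big\{\Big\|X-\sum_{k\le n}X_k\Big\|_\infty\Big\}_{n\in J}\in E(J).$$

\begin{cor}\label{cor_main}
Let $E$ be any Calkin space. The map $\theta\mapsto\phi_\theta$ is a bijection from the $\frac12S_+$-invariant functionals on $E(J)$ onto the symmetric functionals on $E$, with inverse $\phi\mapsto\phi\circ D$. Every $\tau$-compact $X\in E$ has a dyadic representation, and for each such representation
$$\phi_\theta(X)=\theta\big(\{2^{-k}\tau(X_k)\}_{k\in J}\big).$$
\end{cor}

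\begin{proof}
Both maps are well defined by Theorems \ref{thm_theta} and \ref{thm_phi}, and $\phi_\theta\circ D=\theta$. Given $\phi$, put $\theta=\phi\circ D$. The symmetric functionals $\phi$ and $\phi_\theta$ agree on $D(E(J))$. By Lemma \ref{lem_av} they agree on positive operators, and hence on $E$. This proves the first assertion.

For a dyadic representation, $A_n=\sum_{k<n}X_k$ is an approximation of $X$ with $c=1$. Indeed, $r=S_+\rho$, except that $r_0=(\Phi X)_0$ in case (c). Since $A_{n+1}-A_n=X_n$, the formula follows.

Finally, let $X\in E$ be $\tau$-compact and let $Q_n$ be the increasing projections in \eqref{eq_trunc}. In cases (a) and (c) take $X_k=X(Q_k-Q_{k-1})$, with $Q_{-1}=0$ in case (c). In case (b) put $R_0=\one$. As $\cM$ is atomless, we can choose successively $R_{-1},R_{-2},\dots$ with $Q_n\le R_n\le R_{n+1}$ and $\tau(R_n)=2^n$. Take $X_k=X(R_{k+1}-R_k)$. In all cases $X_k$ is bounded, $\tau(s(X_k))\le2^k$, the series converges to $X$ in measure, and $\rho\le\Phi X$.
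\end{proof}

\begin{rem}
(i) By Lemma \ref{lem_av}, $\phi_\theta(X)=\theta\big(\{2^{-n}\int_{I_n}\mu(t,X)\,dt\}_{n\in J}\big)$ for $X\ge0$. Hence $\phi_\theta$ is positive if and only if $\theta$ is.

(ii) Inequality \eqref{eq_sum} and the construction of $\phi_\theta$ do not use the algebra $\cS$. With $J=\Z$ and $t_n=2^n$ they apply to every semifinite $\cM$. So, as in \cite{LU}, a shift-monotone space always defines a Calkin space, and an invariant functional always defines a symmetric one.

(iii) Removing $\tau$-compactness adds nonzero functionals. In case (a) let $E(\Z)$ consist of all $x\in S(\Z)$ with $\sup_{n<0}2^n|x_n|<\infty$. Then $E\supset\cM$, and a Banach limit applied to $\{2^{-k}x_{-k}\}_{k\ge1}$ gives a nonzero $\frac12S_+$-invariant functional.
\end{rem}

\section{$\Delta$-norms and completeness}\label{sec_norms}

\subsection{The correspondence for $\Delta$-norms}
A symmetric $\Delta$-norm on $E$ is \emph{stable} if $\Phi Y\le\Phi X$ implies $\|Y\|_E\le\|X\|_E$. A $\Delta$-norm on $E(J)$ is \emph{shift-monotone} if $o(y)\le o(x)$ implies $\|y\|_{E(J)}\le\|x\|_{E(J)}$, and $\|S_+x\|_{E(J)}\le K\|x\|_{E(J)}$ for some constant $K\ge1$.

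\begin{thm}\label{thm_norms}
The rules
$$\|x\|_{E(J)}=\|Do(x)\|_E,\qquad\|X\|_E=\|\Phi X\|_{E(J)}$$
are mutually inverse bijections between stable symmetric $\Delta$-norms on $E$ and shift-monotone $\Delta$-norms on $E(J)$. If $C$ is the constant of $\|\cdot\|_E$, then
\begin{equation}\label{eq_norms}
\|Dx\|_E\le\|x\|_{E(J)}\le2C\|Dx\|_E.
\end{equation}
Every symmetric $\Delta$-norm on $E$ is equivalent to a stable one.
\end{thm}

\begin{proof}
Take any symmetric $\Delta$-norm on $E$. Since $o(x+y)\le o(x)+o(y)$ and $o(\alpha x)=|\alpha|o(x)$, the first rule gives a $\Delta$-norm, monotone in $o(x)$. Lemmas \ref{lem_double} and \ref{lem_basic} give \eqref{eq_norms}, and then
$$\|S_+x\|_{E(J)}\le2C\|DS_+x\|_E\le4C^2\|x\|_{E(J)}.$$
Conversely, applied to a shift-monotone $\Delta$-norm, the second rule gives a $\Delta$-norm by \eqref{eq_sum}. It is clearly symmetric and stable.

Starting from $E(J)$, the two rules return $\|\Phi Do(x)\|_{E(J)}=\|o(x)\|_{E(J)}=\|x\|_{E(J)}$. Starting from $E$, they return the stable $\Delta$-norm $\|D\Phi X\|_E$. It lies between $\|X\|_E$ and $2C\|X\|_E$ by Lemmas \ref{lem_double} and \ref{lem_basic}(i). It equals $\|X\|_E$ if $\|\cdot\|_E$ is stable, because $\Phi D\Phi X=\Phi X$.
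\end{proof}

\begin{rem}\label{rem_norm}
In \cite{LU} the first rule is written with $\|Dx\|_E$. This is equivalent to ours by \eqref{eq_norms}, but it need not be monotone in $o(x)$. For example, in case (a) let $\|X\|_E=\sum_n2^n\mu(2^n,X)$. The sequences $e_0$ and $o(e_0)$ have the same ordering numbers, yet $\|De_0\|_E=1$ and $\|Do(e_0)\|_E=2$.
\end{rem}

\subsection{Preservation of completeness}

\begin{thm}
Let $E$ and $E(J)$ carry $\Delta$-norms associated by Theorem \ref{thm_norms}. Then $E$ is complete if and only if $E(J)$ is complete.
\end{thm}

\begin{proof}
If $o_n(y)\ge\varepsilon>0$, then $\|y\|_{E(J)}\ge\|\varepsilon e_n\|_{E(J)}>0$. So convergence in $E(J)$ implies uniform convergence on each set $\{k\in J:k\ge n\}$. Taking $y=\Phi X$ and using $\inf_nt_n=0$, we see that convergence in $E$ implies convergence in measure. The same implications hold for Cauchy sequences.

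Suppose that $E(J)$ is complete, with constants $C$ and $K$. A Cauchy sequence $\{X_k\}$ in $E$ converges in measure to some $X\in\smt$. It suffices to find a subsequence converging in $E$, so we may assume that $Y_k=X_{k+1}-X_k$ satisfies $\|Y_k\|_E\le(2CK)^{-k}$. Fix $m\ge0$ and put $u_k=o(S_+^k\Phi Y_{m+k})$. Then $\|u_k\|_{E(J)}\le2^{-m}(2C)^{-k}$, and so
$$\Big\|\sum_{k=p}^qu_k\Big\|_{E(J)}\le\sum_{k=p}^qC^k\|u_k\|_{E(J)}\le2^{1-p-m},\qquad1\le p\le q.$$
Thus $\sum_{k\ge1}u_k$ converges in $E(J)$, hence coordinatewise, to some $u$ with $\|u\|_{E(J)}\le C2^{-m}$. Since $X-X_{m+1}=\sum_{k\ge1}Y_{m+k}$ in measure, Lemma \ref{lem_basic}(iv) gives $\Phi(X-X_{m+1})\le u$. Therefore $X\in E$ and $\|X-X_{m+1}\|_E\le C2^{-m}$.

Suppose that $E$ is complete, and let $\{x^{(j)}\}$ be a Cauchy sequence in $E(J)$. By \eqref{eq_norms}, $Dx^{(j)}$ converges in $E$, hence in measure, to some $X$. There is also $x\in S(J)$ with $o_n(x-x^{(j)})\to0$ for every $n$. Since $\mu(t_n,Dy)\le o_n(y)$ by Lemma \ref{lem_basic}(ii), we get $Dx^{(j)}\to Dx$ in measure. Thus $Dx=X\in E$, so $x\in E(J)$, and $x^{(j)}\to x$ in $E(J)$ by \eqref{eq_norms}.
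\end{proof}

\end{document}
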